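\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sphere}{\mathbb S^{d-1}}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\widehat{\sR}_n(\alpha)}
\newcommand{\emm}{\widehat{\mu}_n}
\newcommand{\nH}[1]{\|#1\|_{\sH}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Laws of the iterated logarithm for halfspace depth trimmed
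  regions without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ilienko, Molchanov and Turin proved a law of the iterated logarithm
  for the Hausdorff distance between the weighted empirical and the
  theoretical halfspace depth trimmed regions, assuming that the depth
  is continuously differentiable. We remove this assumption and
  express the limit as the maximum of a quadratic form built from at
  most $d$ minimal halfspaces at a boundary point. The result covers
  all log-concave densities on $\R^d$, and so the convex floating
  bodies of all convex bodies. We also prove a law of the iterated
  logarithm that needs no regularity of the measure, with a
  normalising function given by a variational formula. It holds for
  every measure if the weights are not constant or if $d\le2$. For
  unit weights and $d\ge3$, it holds for every measure at levels below
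  $1/d$ and can fail at level $1/d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R^d$, and write $\sH$
for the family of closed halfspaces. Tukey's \emph{halfspace depth}
\cite{Tukey} and its \emph{trimmed regions} are
\[
  D(x)=\inf\{\mu(H)\colon H\in\sH,\ H\ni x\},\qquad
  \sR(\alpha)=\{x\in\R^d\colon D(x)\ge\alpha\}.
\]
A halfspace attaining the infimum is called \emph{minimal} at $x$. For
$\alpha>0$, the regions are compact and convex. If $\mu$ is uniform on
a convex body, they are its convex floating bodies; see \cite{NSW,RR}
for background. Throughout, we fix a level $\alpha\in(0,\alpha_{\max})$,
where $\alpha_{\max}=\sup_xD(x)$.

Let $X,X_1,X_2,\dots$ be independent with law $\mu$. Let
$\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ real weights, independent of these
vectors, with $\E\xi=1$ and $M=\E\xi^2<\infty$. Thus $M=1$ means unit
weights. The \emph{empirical region} $\emp$ is defined as above from
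the signed measure $\emm=n^{-1}\sum_{i\le n}\xi_i\delta_{X_i}$. We
study the Hausdorff distance
\[
  \rho_n=\rho_H\bigl(\emp,\sR(\alpha)\bigr),
  \qquad\text{and put}\qquad \lambda_n=\sqrt{2n^{-1}\log\log n}.
\]

Ilienko, Molchanov and Turin \cite[Theorem~6.3]{IMT} obtained the law
of the iterated logarithm for $\rho_n$ under two conditions. Their
condition (C3) asks $D$ to be continuously differentiable near
$\partial\sR(\alpha)$, with non-zero gradient on this boundary. Their
condition (C4) asks the projections $\langle X,u\rangle$ to have
jointly continuous densities, positive inside the convex hulls of
their supports. Write $H_u$ for the halfspace of mass $\alpha$ with
inner unit normal $u$, and $f(u)$ for the density of
$\langle X,u\rangle$ at the level of $\partial H_u$. They proved that
almost surely $\liminf\rho_n/\lambda_n=0$ and
\begin{equation}
  \label{eq:old}
  \limsup_{n\to\infty}\frac{\rho_n}{\lambda_n}
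  =\frac{\sqrt{M\alpha-\alpha^2}}
  {\min\{f(u)\colon H_u\cap\sR(\alpha)\ne\emptyset\}}.
\end{equation}
Condition (C3) rules out corners of $\sR(\alpha)$. It is verified in
\cite{IMT} for symmetric, smooth, strictly convex bodies, and it fails
for the triangle, the square and the product Cauchy law. For the
latter, \cite{IMT} gives bounds that differ by the factor $\sqrt2$.
Without smoothness of $D$, Brunel \cite{Brunel} proved concentration of
$\rho_n$ at the rate $n^{-1/2}$ for unit weights and projections whose
distribution functions grow at least linearly near the relevant
quantile. Almost sure rates for directional quantiles appear in
\cite{AB}. Neither work identifies the limit in \eqref{eq:old}.

Our first result, Theorem~\ref{th:exact}, drops (C3) and weakens (C4)
to differentiability at a single quantile level. We show that
$\limsup\rho_n/\lambda_n=\Lambda$ almost surely, where
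\begin{equation}
  \label{eq:Lambda}
  \Lambda^2=\max\ \sum_{i,j=1}^d a_ia_j\,
  \frac{M\mu(H_{u_i}\cap H_{u_j})-\alpha^2}{f(u_i)f(u_j)}.
\end{equation}
The maximum is over all halfspaces $H_{u_1},\dots,H_{u_d}$ that contain
a common point of $\sR(\alpha)$, and all $a_i\ge0$ with
$\|\sum a_iu_i\|=1$. Formula \eqref{eq:old} is what one gets by
allowing only one halfspace, and it is false for the triangle at levels
close to $\alpha_{\max}$. We also find the limit law of
$\sqrt n\rho_n$ and show that $\liminf\sqrt n\rho_n=0$ almost surely.

Our second result, Theorem~\ref{th:general}, allows atoms, singular
measures and gaps in the support. The rate then need not be
$\lambda_n$. We define a deterministic function $\omega$ such that, for
each $\eps\in(0,1)$, almost surely
\[
  \rho_n\le\omega((1+\eps)\lambda_n)\ \text{ eventually},\qquad
  \rho_n\ge\omega((1-\eps)\lambda_n)\ \text{ infinitely often}.
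\]
This holds for every $\mu$ if $M>1$, if $d\le2$, or if $\alpha<1/d$.
It also holds whenever $\mu$ charges $\{D>\alpha\}$. Some restriction
is necessary: for each $d\ge3$, Theorem~\ref{th:counter} gives a
counterexample with $M=1$ and $\alpha=1/d$. We do not treat the level
$\alpha_{\max}$, where $\emp$ can be empty.

Like \cite{IMT}, we start from the compact law of the iterated
logarithm of Alexander and Talagrand \cite{AT}. For the first result, we
replace the inversion of the depth function used in \cite{IMT,Mol} by
the description of $\sR(\alpha)$ through directional quantiles
\cite{KM} and its reading as a semi-infinite linear programme
\cite{Brunel}. Differentiating an optimal value by Lagrange multipliers
is classical, see \cite{Shapiro}, and minima over several minimal
halfspaces occur in Mass\'e's limit theorem for the depth
\cite{Masse}. The additional work here is to pass to the supremum over
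directions, although the difference quotients need not converge
uniformly. The second result rests on a stability property derived from
Helly's theorem and the centrepoint theorem.

Section~\ref{sec:basic} introduces our conditions.
Section~\ref{sec:general} treats general measures.
Section~\ref{sec:distance} computes the directional derivative of the
Hausdorff distance, and Section~\ref{sec:exact} deduces
\eqref{eq:Lambda}. Examples follow in Section~\ref{sec:examples}, and
the Appendix contains the counterexample.

\section{Basic properties of the regions}
\label{sec:basic}

Put $H(u,t)=\{y\colon\langle y,u\rangle\ge t\}$ for $u\in\Sphere$ and
$t\in\R$. Let $l^\infty(\sH)$ be the space of bounded functions on
$\sH$ with the supremum norm $\nH{\cdot}$. For a finite signed measure
$\nu$, define
\[
  \sR[\nu]=\R^d\setminus\bigcup\{H\in\sH\colon\nu(H)<\alpha\}.
\]
Then $\emp=\sR[\emm]$, and we abbreviate $\sR=\sR[\mu]=\sR(\alpha)$.
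Since $\nu(H(u,t-\tau))\to\nu(H(u,t))$ as $\tau\downarrow0$, each
halfspace in the union lies in the interior of another one. Hence
$\sR[\nu]$ is closed and convex. Clearly,
\begin{equation}
  \label{eq:sandwich}
  \sR(\alpha+\tau)\subset\sR[\nu]\subset\sR(\alpha-\tau)
  \qquad\text{if }\ \nH{\nu-\mu}\le\tau.
\end{equation}
The distance to the empty set is taken to be infinite. For the
measurability of $\emp$, see \cite[Lemma~2.2]{IMT}.

\begin{lemma}
  \label{lem:cover}
  If $\sR[\nu]\ne\emptyset$ and a closed ball $B$ misses $\sR[\nu]$,
  then $B$ is covered by at most $d$ halfspaces $H$ with
  $\nu(H)<\alpha$.
\end{lemma}
\begin{proof}
  By compactness, finitely many such halfspaces $H_1,\dots,H_k$ cover
  $B$. The set $P=\bigcap_iH_i^c$ is open, convex and non-empty, and it
  misses $B$. So there is $H_0\in\sH$ which contains $B$ and misses
  $P$. The convex sets $\partial H_0\setminus H_i$ have no common
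  point. By Helly's theorem in the hyperplane $\partial H_0$, the same
  holds for a subfamily indexed by a set $I$ of at most $d$ elements.
  The convex set $\bigcap_{i\in I}H_i^c$ contains $P$ and misses
  $\partial H_0$. Therefore, it misses $H_0$.
\end{proof}

Each of our two main results uses just one of the following conditions.
\begin{enumerate}
\item[(N)] At least one of the inequalities $M>1$, $\alpha<1/d$,
  $\mu\{D>\alpha\}>0$ holds.
\item[(Q)] There are $q\colon\Sphere\to\R$ and a continuous
  $f\colon\Sphere\to(0,\infty)$ such that, uniformly in $u$,
  \[
    \mu\bigl(H(u,q(u)+\tau)\bigr)=\alpha-f(u)\tau+o(\tau)
    \quad\text{as }\tau\to0.
  \]
\end{enumerate}

\begin{lemma}
  \label{lem:conditions}
  Condition (N) holds for every $\mu$ if $d\le2$. Condition (Q) holds
  under (C4), and also if $\mu$ has a log-concave density.
\end{lemma}
\begin{proof}
  Let $d\le2$ and $\alpha\ge1/d$, and take $m$ with
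  $D(m)>\alpha\ge1/2$. Almost every hyperplane through $m$ has mass
  $\mu(\{m\})$, so $1<2D(m)\le1+\mu(\{m\})$. Thus $\{D>\alpha\}$
  contains an atom.

  Put $T(u,t)=\mu(H(u,t))$. Suppose that $T$ is continuous and that
  $\partial_tT$ is continuous and negative on $\{0<T<1\}$, as is the
  case under (C4). Then the compact set $\{T=\alpha\}$ is the graph of
  a continuous function $q$, and (Q) follows from the uniform continuity
  of $\partial_tT$ near this graph.

  Let $\mu$ have a log-concave density. Then $T$ is continuous. The
  projections of $\mu$ have log-concave densities, which are positive
  and continuous inside their supports, and $\log T(u,\cdot)$ is
  concave. Pointwise convergence of differentiable concave functions
  implies locally uniform convergence of their derivatives
  \cite[Theorem~25.7]{Rock}. So $\partial_tT$ is jointly continuous on
  $\{0<T<1\}$.
\end{proof}

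Under (Q), put $H_u=H(u,q(u))$. For a function $p$ on $\Sphere$, let
\[
  W(p)=\{x\colon\langle x,u\rangle\le p(u)\text{ for all }u\in\Sphere\}.
\]

\begin{lemma}
  \label{lem:q}
  Assume (Q). If $(u_n,t_n)\to(u,q(u))$, then
  $\mu(H(u_n,t_n)\triangle H_u)\to0$. The function $q$ is continuous
  and $\sR=W(q)$. If $D(m)>\alpha$, then $\langle m,u\rangle<q(u)$ for
  all $u$.
\end{lemma}
\begin{proof}
  Letting $\tau\to0$ from both sides in (Q) gives $\mu(H_u)=\alpha$
  and $\mu(\partial H_u)=0$. The first claim follows by dominated
  convergence. In particular, $\mu(H(u_n,q(u)))\to\alpha$ if
  $u_n\to u$. By the uniformity in (Q) and monotonicity, this forces
  $q(u_n)\to q(u)$. Finally, $\mu(H(u,t))-\alpha$ has the sign of
  $q(u)-t$, which gives the last two claims.
\end{proof}

\section{Law of the iterated logarithm for general measures}
\label{sec:general}

Let $\KK$ be the set of finite signed measures
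\[
  h_w(A)=\E[\xi\one_A(X)w],\qquad
  \text{where } w=w(\xi,X),\quad \E w=0,\quad \E w^2\le1.
\]
It is convex and symmetric, and $\nH h\le\sqrt M$ for $h\in\KK$. Put
$Z_n=(\emm-\mu)/\lambda_n$. We use the following consequence of
\cite{AT}, valid for every $\mu$; see \cite[Lemma~4.2]{IMT}.
\begin{enumerate}
\item[(L)] The set $\KK$ is compact in $l^\infty(\sH)$. Almost surely,
  the distance from $Z_n$ to $\KK$ tends to zero, and the set of limit
  points of $\{Z_n\}$ is $\KK$.
\end{enumerate}
Define
\[
  \omega(t)=\sup_{h\in\KK}\rho_H\bigl(\sR[\mu+th],\sR\bigr),\qquad t>0.
\]
This function is non-decreasing. By \eqref{eq:sandwich}, it is finite
for small $t$.

\begin{theorem}
  \label{th:general}
  Assume (N), and let $\eps\in(0,1)$. Then, almost surely,
  \begin{enumerate}
  \item[(i)] $\rho_n\le\omega((1+\eps)\lambda_n)$ for all sufficiently
    large $n$;
  \item[(ii)] $\rho_n\ge\omega((1-\eps)\lambda_n)$ for infinitely many
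    $n$.
  \end{enumerate}
  In particular, $\limsup\rho_n/\omega(\lambda_n)=1$ almost surely if
  $\omega$ is regularly varying at zero.
\end{theorem}

Three lemmas prepare the proof. The extremal perturbation in $\omega(t)$
depends on $t$, so we first need a version of (L) with a moving target.
Its proof adapts the usual lower bound in Strassen's law.

\begin{lemma}
  \label{lem:moving}
  If $\theta\in(0,1)$ and $h_n\in\theta\KK$ are deterministic, then
  $\liminf\nH{Z_n-h_n}=0$ almost surely.
\end{lemma}
\begin{proof}
  Fix $\delta>0$. By compactness, there is a finite $\sF\subset\sH$
  such that $\nH h\le\max_{\sF}|h|+\delta$ for all $h\in2\KK$. By (L),
  \[
    \nH{Z_n-h_n}\le\max_{\sF}|Z_n-h_n|+\delta+o(1)\quad\text{a.s.}
  \]
  It remains to show that the maximum has lower limit zero. Write the
  vector $(\xi\one_H(X)-\mu(H))_{H\in\sF}$ as $AY$, where $A$ is a
  matrix and $Y$ is centred with identity covariance. If $h_n=h_{w_n}$
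  with $\E w_n^2\le\theta^2$, then the restriction of $h_n$ to $\sF$ is
  $Ab_n$, where $b_n=\E[Yw_n]$ and $\|b_n\|\le\theta$.

  By the multidimensional Strassen invariance principle \cite{Einmahl},
  partial sums of independent copies of $Y$ can be coupled with a
  standard Brownian motion $B$ with almost sure error $o(n\lambda_n)$.
  So it suffices to prove that
  $\liminf\|B(n)/(n\lambda_n)-b_n\|=0$ almost surely.

  Take an integer $N\ge2$ with $\theta^2N/(N-1)\le1$, and put
  $n_k=N^k$. The vectors
  $V_k=(B(n_k)-B(n_{k-1}))/(n_k\lambda_{n_k})$ are independent, centred
  and Gaussian, with covariance $\sigma_k^2I$, where
  $\sigma_k^2=(1-N^{-1})/(2\log\log n_k)$. By symmetry of the ball and
  Jensen's inequality, for $\delta'>0$ and large $k$,
  \[
    \Prob\{\|V_k-b_{n_k}\|<\delta'\}
    \ge e^{-\theta^2/(2\sigma_k^2)}\,\Prob\{\|V_k\|<\delta'\}
    \ge\frac1{2k\log N}.
  \]
  By the Borel--Cantelli lemma, these events occur infinitely often.
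  The classical law of the iterated logarithm gives
  $\limsup\|B(n_{k-1})\|/(n_k\lambda_{n_k})\le N^{-1/2}$. Now let
  $\delta'\downarrow0$ and $N\to\infty$.
\end{proof}

Given $\eta>0$, call a halfspace $H$ \emph{critical} if
$|\mu(H)-\alpha|\le\eta$. The next lemma is the only place where (N) is
used directly.

\begin{lemma}
  \label{lem:push}
  Under (N), there are $c>0$ and
  $0<\eta<\min\{\alpha/2,\alpha_{\max}-\alpha\}$ with the following
  property. Let $\sF$ be a family of critical halfspaces which either
  has at most $d$ members or has a common point $x$ with
  $D(x)\ge\alpha-\eta$. Then there is $h_0\in\KK$ with $h_0\ge c$ on
  $\sF$.
\end{lemma}
\begin{proof}
  Consider a finite convex combination $g=\sum_i\theta_i\one_{H_i}$
  with distinct $H_i\in\sF$. It suffices to prove that
  $\Var(\xi g(X))\ge c^2$ for all such $g$. Indeed, let $w_0$ be the
  point of least norm in the closed convex hull in $L^2$ of the
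  variables $\xi\one_H(X)-\mu(H)$, $H\in\sF$. Then $\|w_0\|_2\ge c$,
  and $w=w_0/\|w_0\|_2$ satisfies $h_w(H)\ge\|w_0\|_2$ on $\sF$.

  We have $\alpha/2\le\E g(X)\le\alpha+\eta$ and
  \[
    \Var(\xi g(X))=(M-1)\E g(X)^2+\Var g(X).
  \]
  If $M>1$, the first term is at least $(M-1)\alpha^2/4$. If
  $\mu\{D>\alpha\}>0$, choose $\eta$ so that
  $p=\mu\{D>\alpha+\eta\}>0$. Critical halfspaces miss the set
  $\{D>\alpha+\eta\}$, so $g$ vanishes there and
  $\Var g(X)\ge p\alpha^2/4$.

  Now let $\alpha<1/d$ and take $\eta<1/d-\alpha$. We claim that
  $g\ge1/d$ on a halfspace of mass at least $\alpha/2$. This gives
  $\Var g(X)\ge(1/d-\alpha-\eta)^2\alpha/2$. If $\sF$ has at most $d$
  members, take $H_i$ with the largest $\theta_i$.

  Otherwise, let $x$ be the common point and take $m$ with
  $D(m)>\alpha+\eta$. Each $H_i$ contains $x$ but not $m$. So its inner
  normal $v_i$ can be scaled to lie in the hyperplane
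  $E=\{v\colon\langle v,x-m\rangle=1\}$. By the centrepoint theorem
  \cite{Rado}, there is $v_0\in E$ such that every closed halfspace of
  $E$ containing $v_0$ has mass at least $1/d$ under
  $\sum_i\theta_i\delta_{v_i}$. Let $\langle y-x,v_0\rangle\ge0$. Then
  the indices $i$ with $\langle y-x,v_i\rangle\ge0$ have total weight
  at least $1/d$, and $y\in H_i$ for each of them. Thus $g\ge1/d$ on a
  halfspace containing $x$, whose mass is at least $D(x)\ge\alpha/2$.
\end{proof}

It follows that a push in a suitable direction from $\KK$ makes any
given deviation stable under uniform errors.

\begin{lemma}
  \label{lem:stable}
  Assume (N), and take $c,\eta$ from Lemma~\ref{lem:push}. Let $\nu$ be
  a finite signed measure with $\nH{\nu-\mu}\le\eta$, and let
  $0\le r<\rho_H(\sR[\nu],\sR)$. Then there is $h_*\in\KK$ such that
  $\rho_H(\sR[\nu'],\sR)>r$ for every finite signed measure $\nu'$
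  satisfying
  \[
    \nH{\nu'-\mu}\le\eta\quad\text{and}\quad
    \nH{\nu'-\nu-\tau h_*}\le c\tau\quad\text{for some }\tau>0.
  \]
\end{lemma}
\begin{proof}
  By \eqref{eq:sandwich}, $\sR[\nu]$ is non-empty. Suppose first that
  some $x\in\sR[\nu]$ is at distance more than $r$ from $\sR$. Then
  $D(x)\ge\alpha-\eta$. Apply Lemma~\ref{lem:push} to the critical
  halfspaces containing $x$, and put $h_*=h_0$. For these halfspaces,
  $\nu'(H)\ge\nu(H)\ge\alpha$. Any other halfspace containing $x$ has
  $\mu(H)>\alpha+\eta$, and so $\nu'(H)>\alpha$. Hence $x\in\sR[\nu']$.

  Otherwise, a closed ball $B$ of radius $r$ with centre in $\sR$
  misses $\sR[\nu]$. By Lemma~\ref{lem:cover}, it is covered by at most
  $d$ halfspaces $H_i$ with $\nu(H_i)<\alpha$. Apply
  Lemma~\ref{lem:push} to the critical ones, and put $h_*=-h_0$. For
  them, $\nu'(H_i)\le\nu(H_i)<\alpha$. The others have
  $\mu(H_i)<\alpha-\eta$, and so $\nu'(H_i)<\alpha$. Hence $B$ misses
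  the closed set $\sR[\nu']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
  Almost surely, for large $n$, all measures below are within $\eta$ of
  $\mu$.

  (i) By (L), for large $n$ there is $h_n\in\KK$ with
  $\nH{Z_n-h_n}\le c\eps$. For $0\le r<\rho_n$, apply
  Lemma~\ref{lem:stable} with $\nu=\emm$, $\tau=\eps\lambda_n$ and
  $\nu'=\mu+\lambda_n(h_n+\eps h_*)$. Since
  $h_n+\eps h_*\in(1+\eps)\KK$, we obtain
  $\omega((1+\eps)\lambda_n)>r$. Let $r\uparrow\rho_n$.

  (ii) We construct deterministic targets $h_n$. Fix a large $n$ and
  put $\omega_n=\omega((1-\eps)\lambda_n)$. If $\omega_n=0$, let
  $h_n=0$. Otherwise, take $r_j\uparrow\omega_n$ and
  $g_j\in(1-\eps)\KK$ with $\rho_H(\sR[\mu+\lambda_ng_j],\sR)>r_j$. Let
  $h_{*,j}$ be given by Lemma~\ref{lem:stable} for
  $\nu=\mu+\lambda_ng_j$ and $r=r_j$. Let $h_n\in(1-\eps/2)\KK$ be a
  limit point of $g_j+\eps h_{*,j}/2$ as $j\to\infty$.

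  By Lemma~\ref{lem:moving}, almost surely $\nH{Z_n-h_n}<c\eps/2$ for
  infinitely many $n$. Consider such an $n$ with $\omega_n>0$. Then
  $\nH{Z_n-g_j-\eps h_{*,j}/2}<c\eps/2$ for infinitely many $j$.
  Lemma~\ref{lem:stable} with $\nu'=\emm$ and $\tau=\eps\lambda_n/2$
  gives $\rho_n>r_j$ for these $j$. Thus $\rho_n\ge\omega_n$.

  The last claim follows by letting $\eps\downarrow0$.
\end{proof}

The order of $\omega$ can be read off from the theoretical regions.

\begin{corollary}
  Put $\varrho(t)=\max_\pm\rho_H(\sR(\alpha\pm t),\sR(\alpha))$. Under
  (N), there is $c_0>0$ such that
  $\varrho(c_0t)\le\omega(t)\le\varrho(\sqrt M\,t)$ for small $t$. In
  particular, if $\varrho(t)\asymp t^\gamma$ as $t\downarrow0$, then
  $0<\limsup\rho_n/\lambda_n^\gamma<\infty$ almost surely.
\end{corollary}
\begin{proof}
  The upper bound follows from \eqref{eq:sandwich}. Put $c_0=c\alpha/2$
  and $\nu=\alpha\mu/(\alpha\pm c_0t)$. Then
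  $\sR[\nu]=\sR(\alpha\pm c_0t)$, and $\nH{\nu-\mu}\le ct$ for small
  $t$. Apply Lemma~\ref{lem:stable} with $\tau=t$ and $\nu'=\mu+th_*$.
\end{proof}

\section{Derivative of the Hausdorff distance}
\label{sec:distance}

In this section we assume (Q). For $x\in\partial\sR$, put
\[
  U(x)=\{u\in\Sphere\colon\langle x,u\rangle=q(u)\}.
\]
These are the inner normals of the minimal halfspaces at $x$. For
$v\in\Sphere$, let $\mathcal P(v)$ be the set of measures
$\pi=\sum_{i=1}^da_i\delta_{u_i}$ on $\Sphere$ with $a_i\ge0$ and
$\sum_ia_iu_i=v$. Let $\Pi(v)$ consist of those $\pi\in\mathcal P(v)$
that are concentrated on $U(x)$ for some $x\in\partial\sR$.

Let $\sC$ be the set of $h\in l^\infty(\sH)$ such that
$(u,t)\mapsto h(H(u,t))$ is continuous at every point of the graph of
$q$. For $h\in\sC$, define
\[
  \psi_h(v)=\min_{\pi\in\Pi(v)}\int\frac{h(H_u)}{f(u)}\,\pi(\mathrm du),
  \qquad
  \Phi(h)=\sup_{v\in\Sphere}|\psi_h(v)|.
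\]

\begin{theorem}
  \label{th:derivative}
  Assume (Q). Let $t_n>0$ with $t_n\to0$, and let $\nu_n$ be finite
  signed measures such that $(\nu_n-\mu)/t_n\to h\in\sC$ in
  $l^\infty(\sH)$. Then $t_n^{-1}\rho_H(\sR[\nu_n],\sR)\to\Phi(h)$.
\end{theorem}

Place the origin at a point of depth greater than $\alpha$, so that
$q>0$ by Lemma~\ref{lem:q}. Write $s(K,v)=\max_{x\in K}\langle x,v\rangle$
for the support function. We need a standard duality statement,
cf.~\cite{Brunel}.

\begin{lemma}
  \label{lem:dual}
  If $p$ is positive and continuous on $\Sphere$, then
  $s(W(p),v)=\min_{\pi\in\mathcal P(v)}\int p\dd\pi$. Every minimiser
  has total mass at most $\max p/\min p$. For $p=q$, the set of
  minimisers is $\Pi(v)$.
\end{lemma}
\begin{proof}
  Put $s=s(W(p),v)$. Clearly, $s\le\int p\dd\pi$ for
  $\pi\in\mathcal P(v)$. The set $W(p)$ is polar to the convex hull $C$
  of $\{u/p(u)\colon u\in\Sphere\}$, so $v/s\in\partial C$. By
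  Carath\'eodory's theorem in a supporting hyperplane of $C$, the point
  $v/s$ is a convex combination $\sum_{i=1}^d\theta_iu_i/p(u_i)$. The
  coefficients $a_i=s\theta_i/p(u_i)$ give equality. The bound on the
  mass follows from $s\le p(v)$.

  Let $\pi$ be a minimiser for $q$, and let $x\in\sR$ satisfy
  $\langle x,v\rangle=s(\sR,v)$. The non-negative function
  $q(u)-\langle x,u\rangle$ has zero $\pi$-integral, so $\pi$ is
  concentrated on $U(x)$. Conversely, if $\pi\in\mathcal P(v)$ is
  concentrated on some $U(x)$, then
  $\int q\dd\pi=\langle x,v\rangle\le s(\sR,v)$.
\end{proof}

In particular, each $\Pi(v)$ is non-empty and weakly compact, and
$\Pi=\bigcup_v\Pi(v)$ is weakly compact.

\begin{proof}[Proof of Theorem~\ref{th:derivative}]
  The function $\varphi(u)=h(H_u)/f(u)$ is continuous. Fix $\eps>0$ and
  $C>\eps+\nH h/\min f$. By (Q) and the compactness of the graph of
  $q$,
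  \[
    \nu_n\bigl(H(u,q(u)+t_nz)\bigr)
    =\alpha+t_nf(u)(\varphi(u)-z)+o(t_n)
  \]
  uniformly in $u$ and $|z|\le C$. For $z\le-C$, monotonicity of $\mu$
  shows that the left-hand side is at least
  $\alpha+t_n(C\min f-\nH h-o(1))$. So, for large $n$ and all $u$, it is
  at least $\alpha$ whenever $z\le\varphi(u)-\eps$, and is less than
  $\alpha$ when $z=\varphi(u)+\eps$. Since $\eps$ is arbitrary, there
  are $\eps_n\to0$ such that, for large $n$,
  \begin{equation}
    \label{eq:wulff}
    W\bigl(q+t_n(\varphi-\eps_n)\bigr)\subset\sR[\nu_n]\subset
    W\bigl(q+t_n(\varphi+\eps_n)\bigr).
  \end{equation}

  Put $\Delta_n(v)=t_n^{-1}(s(\sR[\nu_n],v)-s(\sR,v))$, so that the
  normalised Hausdorff distance is $\sup_v|\Delta_n(v)|$. For large
  $n$, all minimisers used below have mass at most $L=2\max q/\min q$.
  Integrating the right-hand constraints in \eqref{eq:wulff} against
  $\pi\in\Pi(v)$ gives
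  \begin{equation}
    \label{eq:upper}
    \Delta_n(v)\le\psi_h(v)+L\eps_n,\qquad v\in\Sphere.
  \end{equation}

  Now let $v_n\to v$, and let $\pi_n\in\mathcal P(v_n)$ be a minimiser
  for $p=q+t_n(\varphi-\eps_n)$. The left-hand inclusion in
  \eqref{eq:wulff} gives
  \[
    \Delta_n(v_n)\ge t_n^{-1}\Bigl(\int q\dd\pi_n-s(\sR,v_n)\Bigr)
    +\int\varphi\dd\pi_n-L\eps_n.
  \]
  The expression in parentheses is non-negative by
  Lemma~\ref{lem:dual}, and it is $O(t_n)$ by \eqref{eq:upper}. Hence
  every weak limit point of $\{\pi_n\}$ belongs to $\Pi(v)$, and
  \begin{equation}
    \label{eq:lower}
    \liminf_{n\to\infty}\Delta_n(v_n)\ge\psi_h(v).
  \end{equation}
  The same argument applies along any subsequence.

  By \eqref{eq:upper} and \eqref{eq:lower}, $\Delta_n\to\psi_h$
  pointwise, so $\liminf\sup|\Delta_n|\ge\Phi(h)$. Next,
  \eqref{eq:upper} gives $\limsup\sup\Delta_n\le\sup\psi_h$. Applying
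  \eqref{eq:lower} along convergent subsequences of minimisers of
  $\Delta_n$ gives $\liminf\inf\Delta_n\ge\inf\psi_h$. Thus
  $\limsup\sup|\Delta_n|\le\Phi(h)$.
\end{proof}

\section{Limit theorems with exact constants}
\label{sec:exact}

Under (Q), put
\[
  g_\pi=\int\frac{\one_{H_u}}{f(u)}\,\pi(\mathrm du),\qquad
  \sigma(\pi)^2=\Var(\xi g_\pi(X)),\qquad
  \Lambda=\max_{\pi\in\Pi}\sigma(\pi).
\]
The maximum is attained, since $\sigma$ is continuous on $\Pi$ by
Lemma~\ref{lem:q}. Expanding the variance gives \eqref{eq:Lambda}. Let
$G$ be the centred Gaussian process on $\sH$ with covariance
$M\mu(H\cap H')-\mu(H)\mu(H')$.

\begin{theorem}
  \label{th:exact}
  Assume (Q). Almost surely, the set of limit points of
  $\{\rho_n/\lambda_n\}$ is $[0,\Lambda]$, and
  \[
    \limsup_{n\to\infty}\frac{\rho_n}{\lambda_n}=\Lambda,\qquad
    \liminf_{n\to\infty}\sqrt n\,\rho_n=0.
  \]
  Furthermore, $\sqrt n\,\rho_n$ converges in distribution to
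  $\Phi(G)$.
\end{theorem}
\begin{proof}
  Each $h\in\KK$ satisfies $|h(H)-h(H')|^2\le M\mu(H\triangle H')$, so
  $\KK\subset\sC$ by Lemma~\ref{lem:q}. By (L) and
  Theorem~\ref{th:derivative}, the sequence $\rho_n/\lambda_n$ is
  almost surely eventually bounded, and its set of limit points is
  $\Phi(\KK)$. For $h_w\in\KK$ and $\pi\in\Pi$,
  \[
    \int\frac{h_w(H_u)}{f(u)}\,\pi(\mathrm du)=\E[\xi g_\pi(X)w].
  \]
  By the Cauchy--Schwarz inequality, this is at most $\sigma(\pi)$ in
  absolute value. So $\Phi\le\Lambda$ on $\KK$. Conversely, take $v$
  and $\pi\in\Pi(v)$ with $\sigma(\pi)=\Lambda$, which is positive by
  \eqref{eq:Lambda}. The choice
  $w=-(\xi g_\pi(X)-\E g_\pi(X))/\Lambda$ gives
  $\psi_{h_w}(v)\le-\Lambda$. Since $\Phi$ is positively homogeneous,
  $\Phi(\KK)=[0,\Lambda]$.

  The functions $(t,x)\mapsto t\one_H(x)$ form a pointwise measurable
  VC-subgraph class with a square integrable envelope. Hence
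  $\sqrt n(\emm-\mu)$ converges weakly in $l^\infty(\sH)$ to a tight
  version of $G$, see \cite[Sections~2.5 and~2.6]{VW}. Its paths are
  continuous with respect to $\mu(H\triangle H')$, and so lie in $\sC$.
  Theorem~\ref{th:derivative} and the extended continuous mapping
  theorem \cite[Theorem~1.11.1]{VW} give the convergence in
  distribution.

  A tight centred Gaussian law charges every ball centred at the
  origin, and $\Phi(G)\le L\nH G/\min f$. Therefore, for $\eps>0$,
  \[
    \Prob\{\sqrt n\rho_n<\eps\text{ infinitely often}\}
    \ge\liminf_{n\to\infty}\Prob\{\sqrt n\rho_n<\eps\}
    \ge\Prob\{\Phi(G)<\eps\}>0.
  \]
  The event on the left is invariant under finite permutations of the
  pairs $(\xi_i,X_i)$. By the Hewitt--Savage law, it has probability
  one.
\end{proof}

\begin{remark}
  Under (Q), Theorem~\ref{th:derivative} and the compactness of $\KK$
  give $\omega(t)\sim\Lambda t$ as $t\downarrow0$. So the conclusions of
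  Theorem~\ref{th:general} hold under (Q) even if (N) fails.
\end{remark}

We next give two cases in which one halfspace suffices in
\eqref{eq:Lambda}. The first contains \cite[Theorem~6.3]{IMT}. Put
$q_\beta(u)=\sup\{t\colon\mu(H(u,t))\ge\beta\}$.

\begin{corollary}
  \label{cor:single}
  Under (Q), $\Lambda$ is at least the right-hand side of
  \eqref{eq:old}. Equality holds if
  \begin{enumerate}
  \item[(i)] the minimal halfspace at each point of $\partial\sR$ is
    unique, or
  \item[(ii)] $q_\beta$ is the support function of $\sR(\beta)$ for all
    $\beta$ near $\alpha$.
  \end{enumerate}
  In the second case, $\Lambda=\sqrt{M\alpha-\alpha^2}/\min_{\Sphere}f$.
\end{corollary}
\begin{proof}
  The inequality and (i) follow by considering $\pi=\delta_u$. In case
  (ii), every $H_u$ meets $\sR$. Let $\pi\in\Pi(v)$. The function
  $\beta\mapsto\int q_\beta\dd\pi-q_\beta(v)$ is non-negative near
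  $\alpha$ and vanishes at $\alpha$. By (Q), the derivative of
  $q_\beta(u)$ at $\beta=\alpha$ is $-1/f(u)$. Hence
  $\int f^{-1}\dd\pi=1/f(v)$, and Minkowski's inequality gives
  $\sigma(\pi)\le\sqrt{M\alpha-\alpha^2}/f(v)$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}[Convex bodies]
  Let $\mu$ be uniform on an arbitrary convex body $K$, and write $V_j$
  for the $j$-dimensional volume. By Lemma~\ref{lem:conditions},
  Theorem~\ref{th:exact} applies, with
  $f(u)=V_{d-1}(K\cap\partial H_u)/V_d(K)$. If $K$ is centrally
  symmetric, then every hyperplane cutting off a fraction $\beta<1/2$
  of its volume supports $\sR(\beta)$. This is a theorem of Meyer and
  Reisner \cite{MR}, see also \cite{NSW}. By
  Corollary~\ref{cor:single}(ii), with no smoothness or strict
  convexity,
  \[
    \Lambda=\frac{\sqrt{M\alpha-\alpha^2}\;V_d(K)}
    {\min_uV_{d-1}(K\cap\partial H_u)}.
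  \]
\end{example}

\begin{example}[Square]
  In the unit square, the shortest chord cutting off a corner of area
  $\alpha$ has length $2\sqrt\alpha$. The shortest chord joining
  opposite sides and cutting off this area has length one. Therefore,
  \[
    \Lambda=\frac{\sqrt{M\alpha-\alpha^2}}{\min\{1,2\sqrt\alpha\}},
    \qquad 0<\alpha<1/2.
  \]
  The value $\frac12\sqrt{M-\alpha}$ given in \cite[Example~7.3]{IMT}
  is thus correct only for $\alpha\le1/4$. At higher levels, the
  corners of $\sR$ dominate.
\end{example}

\begin{example}[Triangle]
  Let $\mu$ be uniform on an equilateral triangle of height one. Denote
  by $b_1\le b_2\le b_3$ the distances from an interior point $x$ to
  the sides, and by $n_1,n_2,n_3$ the corresponding inner unit normals.
  Rotating a line about $x$ shows that $x$ bisects the chord of any
  minimal halfplane. A chord with midpoint $x$ joining sides $i$ and
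  $j$ cuts off a triangle of mass $4b_ib_j$. Since
  $1-4b_2b_3>4b_1b_2$, we have $D(x)=4b_1b_2$ and $\alpha_{\max}=4/9$,
  as in \cite{RR}. At $x\in\partial\sR$, the minimal halfplanes
  $H_{ij}$ are those cutting off triangles with $4b_ib_j=\alpha$. For
  their inner normals,
  \[
    f(u)u=-4(b_jn_i+b_in_j),\qquad
    f(u)^2=16(b_i^2+b_j^2-b_ib_j)\ge4\alpha,
  \]
  with equality when $b_i=b_j$. So single halfplanes contribute
  $(M-\alpha)/4$ to $\Lambda^2$.

  There are two minimal halfplanes only if $b_2=b_3$. Then $b_1=a$,
  where $2a=1-\sqrt{1-2\alpha}$, and
  $\mu(H_{12}\cap H_{13})=a(1-2a)=\alpha-a$. We have to maximise a
  ratio of two symmetric quadratic forms in two non-negative
  coefficients. The maximum is attained when the coefficients are equal
  or one of them vanishes. The sum of the two vectors $f(u)u$ has
  length $4(1-2a)$, and
  $\Var(\xi(\one_{H_{12}}+\one_{H_{13}})(X))=M(4\alpha-2a)-4\alpha^2$.
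  Hence
  \[
    \Lambda^2=\max\Bigl\{\frac{M-\alpha}4,\
    \frac{M(4\alpha-1+\sqrt{1-2\alpha})-4\alpha^2}{16(1-2\alpha)}\Bigr\}.
  \]
  For $M=1$, the two terms tend to $10/72$ and $13/72$ as
  $\alpha\uparrow4/9$. So \eqref{eq:old} fails for $\alpha$ close to
  $4/9$.
\end{example}

\begin{example}[Cauchy distribution]
  Let $X$ have independent standard Cauchy coordinates. Then
  $\langle X,u\rangle$ is Cauchy with scale $\|u\|_1$. So (Q) holds
  with $f(u)=\sin^2(\pi\alpha)/(\pi\|u\|_1)$, and
  $q_\beta(u)=\|u\|_1\cot\pi\beta$ is the support function of a cube
  for $\beta<1/2$. By Corollary~\ref{cor:single}(ii),
  \[
    \Lambda=\frac{\pi\sqrt{d(M\alpha-\alpha^2)}}{\sin^2\pi\alpha}.
  \]
  For $d=2$, this closes the gap in \cite[Example~7.5]{IMT}: the upper
  bound given there is the true value.
\end{example}

\section{Appendix: The level $1/d$}

We show that (N) cannot be omitted from Theorem~\ref{th:general}, and
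that the bound $\alpha<1/d$ in it is sharp.

\begin{theorem}
  \label{th:counter}
  For each $d\ge3$, there is a probability measure $\mu$ on $\R^d$ with
  $\alpha_{\max}>1/d$ and the following properties at the level
  $\alpha=1/d$.
  \begin{enumerate}
  \item[(i)] If $M>1$, then $\limsup\rho_n\log\log n=\sqrt d$ almost
    surely.
  \item[(ii)] If $M=1$, then almost surely
    $\rho_n<\omega(0.9\lambda_n)$ for all sufficiently large $n$.
  \end{enumerate}
\end{theorem}

Let $e_1,\dots,e_d$ be the standard basis and $e=\sum_ie_i$. Put
\[
  b=\frac1{4(d-1)},\qquad c=\frac2{3(d-1)},\qquad
  a=\frac34-c\ge\frac5{12}.
\]
Let $\mu_0$ have mass $a/d$ at each $e_i$, mass $b/d$ at each $e_i-e_j$
with $i\ne j$, and mass $c/d$ at each $2e_i-e$. Every atom lies in
exactly one of the sets $O_i=\{y\colon y_i>0\}$. We have
$\mu_0(O_i)=1/d$ and $\mu_0\{y_i<0\}=11/(12d)$.

\begin{lemma}
  \label{lem:skeleton}
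  Let $H=\{y\colon\langle y,u\rangle\ge\tau\}$ with $u\ne0$.
  \begin{enumerate}
  \item[(a)] If $\tau\le0$, then $\mu_0(H)>1/d$.
  \item[(b)] Let $0<\tau\le1/d$ and $u_1=\max_ju_j=1$. If $u_j<\tau$
    for all $j\ne1$, then $H$ contains all atoms in $O_1$. Otherwise,
    $\mu_0(H)>1/d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Measure mass in units of $1/d$.

  (a) The halfspace contains one of $\pm(e_i-e_j)$ for each pair, which
  gives mass $\binom d2b\ge3/8$. If all $u_i$ are negative, it also
  contains all but at most one of the points $2e_i-e$, which adds
  $2/3$. If at least two $u_i$ are non-negative, two of the points
  $e_i$ add $2a\ge5/6$. If exactly one is non-negative, say $u_1$, then
  $H$ contains all atoms in $O_1$ and one of $\pm(e_2-e_3)$.

  (b) The first claim follows from $1-(d-1)\tau\ge\tau$. If $H$
  contains three of the $e_j$, its mass is at least $3a>1$. Suppose
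  that it contains exactly two, say $e_1$ and $e_2$. Then it contains
  $e_1-e_j$ for all $j\ge3$. Since $u_1-u_3>1-\tau\ge2\tau$, it also
  contains $e_1-e_2$ or $e_2-e_3$. So its mass is at least
  $2a+(d-1)b\ge13/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
  Choose $\delta>0$ so small that $(1-\delta)\mu_0(H)>1/d$ whenever
  $\mu_0(H)>1/d$. Let $Y$ have the distribution function
  $F(y)=\exp(\exp(1)-\exp(1/y))$ on $(0,1]$. Its inverse satisfies
  $F^{\leftarrow}(t)\sim1/\log\log(1/t)$ as $t\downarrow0$. Let $\mu_1$
  be the law of $Ye_I$, where $I$ is uniform on $\{1,\dots,d\}$ and
  independent of $Y$. Put $\mu=(1-\delta)\mu_0+\delta\mu_1$.

  By Lemma~\ref{lem:skeleton}(a), $D(0)>1/d$. Also,
  $\mu\{y_i<0\}<1/d$, and $\mu\{y_i\ge\tau\}=(1-\delta F(\tau))/d$ for
  $0<\tau\le1$. Hence $\sR=\{0\}$ and, for $\nu$ close to $\mu$,
  \begin{equation}
    \label{eq:box}
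    0\in\sR[\nu]\subset
    \bigl[0,F^{\leftarrow}(d\nH{\nu-\mu}/\delta)\bigr]^d.
  \end{equation}

  For $x\in(0,\infty)^d$ with $\sum_jx_j\le1/d$, put
  \[
    \tau_i=\frac{x_i}{1-\sum_{j\ne i}x_j},\qquad
    A_i(x)=\{ye_i\colon0<y<\tau_i\},\qquad
    p(x)=\sum_{i=1}^d\mu(A_i(x)).
  \]
  Obtain $\nu_x$ from $\mu$ by moving the mass of each $A_i(x)$ to
  $e_i$. We claim that $x\in\sR[\nu_x]$. Consider a halfspace $H$ with
  inner normal $u$ and $x\in\partial H$, and put
  $\tau=\langle x,u\rangle$. If $\tau>0$, we may assume that
  $u_1=\max_ju_j=1$, and then $\tau\le1/d$. Since
  $\nu_x\ge(1-\delta)\mu_0$, Lemma~\ref{lem:skeleton} leaves only the
  case where $\tau>0$ and $u_j<\tau$ for all $j\ne1$. In this case
  $\tau\le x_1+\tau\sum_{j\ne1}x_j$, that is, $\tau\le\tau_1$. So $H$
  carries all the $\nu_x$-mass of $O_1$, which is $1/d$.

  The function $\mathrm d\nu_x/\mathrm d\mu-1$ is centred, and its
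  squared $L^2(\mu)$-norm is at most $p(x)+p(x)^2/\mu(\{e_1\})$.
  Therefore,
  \begin{equation}
    \label{eq:cost}
    \omega(t)\ge\|x\|\qquad\text{if}\quad
    p(x)+p(x)^2/\mu(\{e_1\})\le t^2.
  \end{equation}
  Take $x$ on the diagonal with $\tau_i=F^{\leftarrow}(t^2/2)$.
  Together with \eqref{eq:box}, this gives
  $\omega(t)\sim\sqrt d/\log\log(1/t)$ for any weights. Now (i) follows
  from Theorem~\ref{th:general}.

  Let $M=1$. By (L) and \eqref{eq:box}, all points of $\emp$ with a
  zero coordinate have norm at most $(\sqrt{d-1}+o(1))/\log\log n$,
  which is eventually less than $\omega(0.9\lambda_n)$.

  Suppose that $n$ is large and that $x\in\emp$ has positive
  coordinates. Then $\emm(O_i)\ge1/d$ for all $i$. So the event $E_n$
  that each $O_i$ contains exactly $n/d$ sample points occurs. Moreover,
  no $A_i(x)$ contains a sample point. Indeed, suppose that $\tau e_1$
  is a sample point with $\tau<\tau_1$. The function
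  $\ell(y)=y_1/\tau+\sum_{j\ne1}y_j$ exceeds one at $x$. It is at most
  one at $\tau e_1$ and at all sample points outside $O_1$. Thus
  $\emm\{\ell\ge\ell(x)\}<1/d$, which contradicts $x\in\emp$.

  Let $T_i$ be the supremum of $n\mu(\{ye_i\colon0<y<\tau\})$ over those
  $\tau\le1$ for which this segment contains no sample point. Then
  $np(x)\le\sum_iT_i$. Given $E_n$, the $T_i$ are independent and
  \[
    \Prob\{T_i>z\mid E_n\}\le(1-dz/n)_+^{n/d}\le\exp(-z).
  \]
  Stirling's formula gives $\Prob(E_n)=O(n^{-(d-1)/2})=O(n^{-1})$. By
  the exponential Markov inequality with exponent $0.9$,
  \[
    \Prob\Bigl(E_n\cap\Bigl\{\sum_iT_i>\tfrac32\log\log n\Bigr\}\Bigr)
    =O\bigl(n^{-1}(\log n)^{-1.35}\bigr),
  \]
  which is summable. So almost surely, for large $n$, every $x\in\emp$
  with positive coordinates satisfies $p(x)\le0.75\lambda_n^2$. Since
  $p$ is continuous and $0.75<0.9^2$, we can apply \eqref{eq:cost} with
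  $t=0.9\lambda_n$ to $\theta x$ for some $\theta>1$. This gives
  $\|x\|<\omega(0.9\lambda_n)$. As $\emp$ is compact and $\sR=\{0\}$,
  (ii) follows.
\end{proof}

For $d\ge4$, the probabilities $\Prob(E_n)$ are themselves summable.
With unit weights, we then even have
$\limsup\rho_n/\omega(\lambda_n)\le\sqrt{1-1/d}$ almost surely.

\end{document}
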